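\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of the dimension formula]{A short proof of the dimension
formula for strongly irreducible and proximal self-affine measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

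\begin{abstract}
Let $\mu$ be a self-affine measure on $\R^3$ whose defining system satisfies
the strong open set condition and has strongly irreducible and proximal linear
parts. Rapaport proved that $\dim\mu$ equals the Lyapunov dimension. We give a
short proof of this theorem which uses no additive combinatorics. Its only
substantial inputs are the Ledrappier--Young formula and classical facts about
random matrix products. The main step is to find pairs of pieces of $\mu$ that
have the same projection in one direction and almost the same projection in a
nearby direction. This forces the projection to be nearly translation invariant
at small scales. The argument does not depend on the ambient dimension, and it
also recovers the extension to $\R^d$ due to Li, Pan and Zhang, assuming strong
irreducibility and proximality in all exterior powers.
\end{abstract}

\maketitle

\section{Introduction}

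\subsection{Background}

Let $d\ge2$ and let $\Phi=\{\varphi_i(x)=A_ix+a_i\}_{i\in\Lambda}$ be an affine
iterated function system on $\R^d$. Thus $\Lambda$ is finite, and each $A_i$ is
invertible with operator norm less than $1$. Let $p=(p_i)_{i\in\Lambda}$ be a
probability vector with positive entries. By Hutchinson \cite{Hut}, the
equations
\[
K=\bigcup_{i\in\Lambda}\varphi_i(K)\qquad\text{and}\qquad
\mu=\sum_{i\in\Lambda}p_i\cdot\varphi_i\mu
\]
determine a nonempty compact set $K$ and a Borel probability measure $\mu$ on
it, the self-affine measure. Here and below $f\mu$ is the image of $\mu$ under a
map $f$. The measure $\mu$ is exact dimensional \cite{BK,Fe}: as $r\downarrow0$,
the ratio $\log\mu(B(x,r))/\log r$ tends $\mu$-almost everywhere to a constant,
denoted $\dim\mu$.

The expected value of this constant is given by the entropy
$H(p):=-\sum_ip_i\log p_i$ and the Lyapunov exponents
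$0>\chi_1\ge\dots\ge\chi_d$. Let $\ell$ be the continuous function on $[0,d]$
which vanishes at $0$ and has slope $|\chi_k|$ on $[k-1,k]$. The Lyapunov
dimension is
\[
\dim_L(\Phi,p):=\begin{cases}
\ell^{-1}(H(p)) & \text{if }H(p)\le\ell(d),\\
d\,H(p)/\ell(d) & \text{otherwise.}
\end{cases}
\]
Following Falconer's work on sets \cite{Fa}, Jordan, Pollicott and Simon
\cite{JPS} showed that $\dim\mu=\min\{d,\dim_L(\Phi,p)\}$ for almost every
choice of translations, provided the norms are less than $1/2$. For a given
system one needs hypotheses on the overlaps and on the semigroup $\bS$ generated
by the matrices $A_i$.

\begin{defn}
The system $\Phi$ satisfies the \emph{strong open set condition} (SOSC) if, for
some bounded open set $O$ meeting $K$, the sets $\varphi_i(O)$ are pairwise
disjoint subsets of $O$.
\end{defn}

\begin{defn}
A semigroup of invertible linear maps is \emph{strongly irreducible} if no
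nonzero proper subspace has a finite orbit under it. It is \emph{proximal} if
some map of rank one is a limit of scalar multiples of its elements.
\end{defn}

When $\bS$ has both properties and the SOSC holds, the equality
$\dim\mu=\dim_L(\Phi,p)$ was proved by B\'ar\'any, Hochman and Rapaport
\cite{BHR} for $d=2$, and by Rapaport \cite{Ra} for $d=3$. Both proofs rest on
Hochman's inverse theorems for entropy \cite{Ho1,Ho2}. The proof in \cite{Ra}
also requires multiscale entropy estimates for components of $\mu$, the
factorization of a Furstenberg boundary map through the coding map, a study of
the Zariski closure of $\Phi$, and Diophantine estimates for projected systems.

Recently Li, Pan and Zhang \cite{LPZ} treated every $d$, and proved a projection
theorem which needs no separation. Their proof applies an entropy increase
theorem of Wu \cite{Wu} on the line. They reduce to the line by establishing a
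slab-filling property of $\mu$, and they remove the separation hypothesis by
lifting the system.

The purpose of this paper is to give a proof in which no inverse theorem or
entropy increase theorem appears.

\subsection{Statement of results}

The theorem we set out to prove is the following.

\begin{thm}[Rapaport, \cite{Ra}]\label{thm:three}
Let $d=3$. If $\bS$ is strongly irreducible and proximal and $\Phi$ satisfies
the SOSC, then $\dim\mu=\dim_L(\Phi,p)$.
\end{thm}

Nothing is gained by restricting the argument to $\R^3$, so we work in $\R^d$
under the hypothesis
\begin{equation}\label{eq:hyp}
\wedge^k\bS\text{ is strongly irreducible and proximal for each }1\le k<d.
\end{equation}
For $d=3$ it follows from the case $k=1$, as we recall in Section
\ref{sec:final}. Write $\Gr_m(d)$ for the space of $m$-dimensional subspaces of
$\R^d$, and $P_V$ for the orthogonal projection onto $V$. Let $\nu_m$ be the
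Furstenberg measure on $\Gr_m(d)$ of the transposed matrices (see Section
\ref{sec:furst}). The next theorem is contained in \cite{LPZ}, where it is
proved under a weaker hypothesis than \eqref{eq:hyp}.

\begin{thm}[Li--Pan--Zhang, \cite{LPZ}]\label{thm:all}
Assume \eqref{eq:hyp}.
\begin{enumerate}
\item For $1\le m\le d$ and $\nu_m$-a.e.\ $V$ we have
$\dim P_V\mu=\min\{m,\dim\mu\}$.
\item If $\Phi$ satisfies the SOSC, then $\dim\mu=\dim_L(\Phi,p)$.
\end{enumerate}
\end{thm}

The Ledrappier--Young formula, stated in Section \ref{sec:LY}, splits $\dim\mu$
into partial dimensions $\Delta_1,\dots,\Delta_d\in[0,1]$, one for each exponent.
Both theorems follow in a few lines once we know that these are filled in order.

\begin{thm}\label{thm:order}
Assume \eqref{eq:hyp} and let $1\le m<d$. If $\Delta_{m+1}>0$, then
$\Delta_1=\dots=\Delta_m=1$.
\end{thm}

\begin{rem*}
The paper \cite{Ra} also has results on overlapping systems which are
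Diophantine or exponentially separated. They require control of the entropy lost
to overlaps, and we do not reprove them.
\end{rem*}

\subsection{An outline of the proof}

We describe the idea informally for $d=2$ and $m=1$. Take coordinates in which a
typical projection is $P(x)=x_1$. The assumption $\Delta_2>0$ says that the
slices of $\mu$ on vertical lines have no atoms. Draw a slice at random, and
then draw two independent points from it. Given small sets $E$ and $F$, let
$\mu_{E,F}$ be the distribution of the first point, restricted to the event that
the first point lies in $E$ and the second in $F$. The measures $\mu_{E,F}$ and
$\mu_{F,E}$ live on $E$ and on $F$ respectively, and by symmetry they have the
same image under $P$.

Now let $P'(x)=x_1+\epsilon x_2$ be a nearby typical projection. Slices depend
measurably on the direction, hence continuously in probability. So the images of
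$\mu_{E,F}$ and $\mu_{F,E}$ under $P'$ are close in total variation. But on a
small set, $P'$ is essentially $P$ followed by a translation, by $\epsilon$
times the height of the set. If $E$ and $F$ lie at different heights, then
$P\mu_{E,F}$ must therefore be nearly invariant under a translation of size
comparable to $\epsilon$. Summing over the cells $E,F$ of a partition shows that
$P\mu$ is nearly flat at scales somewhat larger than $\epsilon$. The random walk
provides such pairs $P,P'$ at all small scales, and so $\dim P\mu=1$.

In general we apply this reasoning to a cylinder measure $\varphi_u\mu$, at a
scale comparable to the $(m+1)$th singular value of $A_u$. By strong
irreducibility, the translations obtained from different choices of $P'$ are not
confined to a hyperplane. This gives flatness in all $m$ directions at once,
with no induction on $m$.

Several ingredients have antecedents. The reduction to projections through the
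Ledrappier--Young formula is the one used in \cite{BHR,Ra,LPZ}. Comparing two
nearby parameters is the strategy of Wu \cite{Wu}. Li, Pan and Zhang \cite{LPZ},
building on it and on work of Li, Pan, Tong and Xu, take the slices as the
source of the gain in dimension and couple nearby Furstenberg directions. We
share both of these features with them. Deriving translation invariance from the
measurability of conditional measures is familiar from measure rigidity; see for
example \cite{EK}. Our measure of flatness is a first order variant of Kittle's
notion of detail \cite{Ki}, and $L^1$ norms of Gaussian smoothings of
projections are also used in \cite{JS}. What appears to be new is the comparison
of $\mu_{E,F}$ with $\mu_{F,E}$, which gives flatness directly, one scale at a
time.

\subsubsection*{Structure of the paper}

Section \ref{sec:prelim} fixes notation and states the background results.
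Section \ref{sec:gauss} defines flatness and relates it to dimension. Section
\ref{sec:flat} shows that projections of typical cylinder measures are flat. The
theorems are deduced in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The setup}

We assume \eqref{eq:hyp} from here until Section \ref{sec:final}. After
conjugating $\Phi$ by a homothety, we may suppose that
$\operatorname{diam}K\le1$. The letter $C$ stands for positive constants
depending only on $\Phi$ and $p$. Logarithms are natural. We write
$\Vert\cdot\Vert$ for the operator norm of a linear map and for the total
variation norm of a signed measure.

Let $\beta:=p^{\N}$ be the Bernoulli measure on $\Lambda^{\N}$, and let
$\omega|_n:=\omega_0\dots\omega_{n-1}$. For a word $u=i_1\dots i_n$ put
$\varphi_u:=\varphi_{i_1}\circ\dots\circ\varphi_{i_n}$, and define the products
$A_u$ and $p_u$ in the same way. The coding map
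$\Pi\omega:=\lim_n\varphi_{\omega|_n}(0)$ sends $\beta$ to $\mu$.

\subsection{Algebraic notations}

We give $\Gr_k(d)$ the metric $d_{\Gr}(V,W):=\Vert P_V-P_W\Vert$, which equals
the largest distance from a unit vector of $V$ to $W$. For $V,L\in\Gr_k(d)$ set
\[
\tau(V,L):=\min\{|P_Vx|\::\:x\in L,\ |x|=1\}.
\]
This is the $k$th singular value of $P_VP_L$, so $\tau$ is symmetric and is
$1$-Lipschitz in each variable. If $w\in V^\perp$ and $x\in L$ is a unit vector,
then $|\ip wx|\le|w|(1-\tau(V,L)^2)^{1/2}$. Hence
\begin{equation}\label{eq:angle}
\dist(w,L)\ge\tau(V,L)\,|w|\quad\text{for }w\in V^\perp.
\end{equation}
When $\tau(V,L)>0$, let $R_{V,L}$ be the projection onto $L$ with kernel
$V^\perp$. Since $P_VR_{V,L}=P_V$, we have $\Vert R_{V,L}\Vert\le1/\tau(V,L)$.

Let $\alpha_1(B)\ge\dots\ge\alpha_d(B)$ be the singular values of
$B\in\GL(d,\R)$. Fix an orthonormal basis $b_1(B),\dots,b_d(B)$ whose images
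under $B$ are pairwise orthogonal and have these lengths. Put
\[
L_k^*(B):=\operatorname{span}\{b_1(B),\dots,b_k(B)\}\quad\text{and}\quad
L_k(B):=B(L_k^*(B)).
\]
For $k<d$ and $y\in\R^d$,
\begin{equation}\label{eq:svd}
\alpha_{k+1}(B)\,|\ip y{b_{k+1}(B)}|\le|P_{L_k(B)^\perp}By|\le\alpha_{k+1}(B)\,|y|.
\end{equation}

\subsection{Lyapunov exponents and Furstenberg measures}\label{sec:furst}

The exponents are the $\beta$-almost sure limits
$\chi_k=\lim_n\frac1n\log\alpha_k(A_{\omega|_n})$. Under \eqref{eq:hyp} they are
distinct \cite[Theorem IV.1.2]{BL}. The transposes $A_i^*$ also satisfy
\eqref{eq:hyp}, and there is a unique probability measure $\nu$ on complete
flags $(V_k)_{k=0}^d$ with $\nu=\sum_ip_i\cdot A_i^*\nu$ \cite[Lemma III.3.3 and
Proposition IV.4.1]{BL}. The distribution of $V_k$ is denoted $\nu_k$. Iterating
the last relation, and noting that reversing a word does not change its weight,
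we get
\begin{equation}\label{eq:stat}
\nu=\sum_{u\in\Lambda^n}p_u\cdot(A_u)^*\nu\quad\text{for }n\ge1.
\end{equation}
The following two lemmas are standard.

\begin{lem}\label{lem:trans}
For $1\le k<d$, the quantity
$t_k(\delta):=\sup_{L\in\Gr_k(d)}\nu_k\{V:\tau(V,L)<\delta\}$ tends to $0$ with
$\delta$.
\end{lem}

\begin{proof}
We have $\tau(V,L)=0$ exactly when the lines $\wedge^kV$ and $\wedge^kL$ are
orthogonal in $\wedge^k\R^d$. A stationary measure of a strongly irreducible
random walk gives no mass to proper projective subspaces \cite[Proposition
III.2.3]{BL}. Thus $\nu_k\{V:\tau(V,L)=0\}=0$ for every $L$. If the lemma
failed, there would be $\epsilon>0$ and a convergent sequence $L_j\to L$ with
$\nu_k\{V:\tau(V,L_j)<1/j\}\ge\epsilon$. As $\tau$ is Lipschitz, this would give
$\nu_k\{V:\tau(V,L)<\delta\}\ge\epsilon$ for all $\delta>0$, a contradiction.
\end{proof}

\begin{lem}\label{lem:contract}
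Let $1\le k\le d$, let $(\omega,V)$ have distribution $\beta\times\nu_k$, and
put $B_n:=A_{\omega|_n}$. Then $d_{\Gr}(B_n^*V,L_k^*(B_n))\to0$ in probability.
\end{lem}

\begin{proof}
We may assume $k<d$. For any $B$ and any unit vector $w\in V$, we have
$|B^*w|\ge\alpha_k(B)\tau(V,L_k(B))$ and
$\dist(B^*w,L_k^*(B))\le\alpha_{k+1}(B)$. Therefore
\[
d_{\Gr}(B_n^*V,L_k^*(B_n))\le
\frac{\alpha_{k+1}(B_n)}{\alpha_k(B_n)}\cdot\frac1{\tau(V,L_k(B_n))}.
\]
The first factor tends to $0$ almost surely, since $\chi_{k+1}<\chi_k$. By
independence, the second exceeds $1/\delta$ with probability at most
$t_k(\delta)$.
\end{proof}

\subsection{Disintegration of measures}

For a subspace $U\subset\R^d$, let $\{\mu_x^U\}$ be the disintegration of $\mu$
with respect to $P_U$. So $\mu_x^U$ is the slice of $\mu$ on $x+U^\perp$. For a
Borel set $E\subset K$ write
\[
\rho_E^U(x):=\mu_x^U(E)\qquad\text{and}\qquad
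\theta_U:=\int\mu_x^U\times\mu_x^U\,d\mu(x).
\]
The function $\rho_E^U$ is the conditional expectation of $1_E$ given $P_U$. We
may take it to be jointly Borel in $(U,x)$. Indeed, by martingale convergence it
agrees $\mu$-a.e.\ with $\limsup_j\mu(E\cap S_j)/\mu(S_j)$, where $S_j$ is the
preimage under $P_U$ of the dyadic cube of level $j$ containing $P_Ux$.

\subsection{The Ledrappier--Young formula}\label{sec:LY}

For $0\le k\le d$, let $\mathrm H_k$ be the conditional entropy, under $\beta$,
of the first symbol $\omega_0$ given $P_V\Pi\omega$, averaged over $V$ with
respect to $\nu_k$. In particular $\mathrm H_0=H(p)$. For $1\le k\le d$ put
\[
\Delta_k:=(\mathrm H_{k-1}-\mathrm H_k)/|\chi_k|.
\]

\begin{thm}[{Feng, \cite[Theorem 1.4]{Fe}; see also \cite{BK}}]\label{thm:LY}
Let $0\le j<k\le d$. For $\nu$-a.e.\ flag $(V_i)_{i=0}^d$ and $\mu$-a.e.\ $x$,
the measure $P_{V_k}\mu_x^{V_j}$ is exact dimensional, and its dimension is
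$\Delta_{j+1}+\dots+\Delta_k$.
\end{thm}

In \cite{Fe} the theorem is phrased in terms of an Oseledets filtration. The
orthogonal complements of its members form a random flag whose distribution is
stationary, and hence equal to $\nu$.

Taking $j=0$ gives $\dim P_V\mu=\Delta_1+\dots+\Delta_k$ for $\nu_k$-a.e.\ $V$,
and $\dim\mu=\Delta_1+\dots+\Delta_d$. Taking $j=k-1$ gives a measure carried by
a line, so $0\le\Delta_k\le1$.

\section{Gaussian smoothing}\label{sec:gauss}

Throughout this section $V\in\Gr_m(d)$. Let $g_s$ be the density of the centred
Gaussian on $V$ with covariance $s^2I$, and write $g:=g_1$. For a finite measure
$\lambda$ on $V$ we measure flatness at scale $s$ by
\[
G_s(\lambda):=s\int_V|\nabla(\lambda*g_s)|.
\]
This quantity is subadditive and positively homogeneous in $\lambda$, is
unchanged when $\lambda$ is translated, and is at most
$\sqrt m\,\Vert\lambda\Vert$. It equals $G_1$ of the image of $\lambda$ under
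$x\mapsto x/s$. For $s'>s$ the density $g_{s'}$ is the convolution of $g_s$ with
a probability density, and so
\begin{equation}\label{eq:mono}
G_{s'}(\lambda)\le(s'/s)\,G_s(\lambda)\quad\text{for }s'\ge s.
\end{equation}

The first lemma says that a measure which is flat at most scales has full
dimension.

\begin{lem}\label{lem:dim}
Let $\lambda$ be an exact dimensional probability measure on $V$ with compact
support. Then
\[
(m-\dim\lambda)^2\le C\liminf_{T\to\infty}\frac1T\int_0^TG_{e^{-t}}(\lambda)\,dt.
\]
\end{lem}

\begin{proof}
Let $X$ and $Z$ be independent, with distribution $\lambda$ and density $g$
respectively. Then $X+sZ$ has density $f_s:=\lambda*g_s$ and differential
entropy $h(s):=-\int f_s\log f_s$. Differentiating under the integral sign gives
\[
\zeta_s:=\E(Z\mid X+sZ)=-s\,\frac{\nabla f_s}{f_s}(X+sZ).
\]
Thus $\E|\zeta_s|=G_s(\lambda)$, while $\E|\zeta_s|^3\le\E|Z|^3$ by Jensen's
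inequality. The heat equation and an integration by parts give de Bruijn's
identity $h'(s)=s\int|\nabla f_s|^2/f_s$ (see \cite{St}). By Cauchy--Schwarz,
\[
sh'(s)=\E|\zeta_s|^2\le(\E|\zeta_s|)^{1/2}(\E|\zeta_s|^3)^{1/2}
\le C\,G_s(\lambda)^{1/2}.
\]
Integrating, and using Cauchy--Schwarz again,
\begin{equation}\label{eq:debruijn}
\frac{h(1)-h(e^{-T})}T\le C\Big(\frac1T\int_0^TG_{e^{-t}}(\lambda)\,dt\Big)^{1/2}.
\end{equation}

Let $\mathcal D_s$ be the dyadic partition of $V$ with side length in $(s/2,s]$.
Given the cell containing $X$, the vector $X+sZ$ has total variance at most
$Cs^2$, and hence differential entropy at most $m\log s+C$. Writing
$H(\lambda,\mathcal D_s)$ for the Shannon entropy of that cell, we obtain
\[
h(s)\le H(\lambda,\mathcal D_s)+m\log s+C.
\]
Exact dimensionality implies $H(\lambda,\mathcal D_s)/\log(1/s)\to\dim\lambda$
as $s\downarrow0$ (see \cite{FLR}). So the left side of \eqref{eq:debruijn} is
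at least $m-\dim\lambda-o(1)$.
\end{proof}

The second lemma produces flatness in one direction from two measures whose
images agree under one linear map and nearly agree under another. We write
$\partial_vf:=\ip{\nabla f}v$.

\begin{lem}\label{lem:shift}
Let $Q,Q':\R^d\to V$ be linear and put $D:=Q'-Q$. Let $x_1,x_2\in K$ and
$\kappa>0$. For $j=1,2$ let $\sigma_j$ be a finite measure carried by the closed
ball $B(x_j,\kappa)$, and suppose that $Q\sigma_1=Q\sigma_2=:\lambda$. Then
$f:=\lambda*g$ and $v:=D(x_2-x_1)$ satisfy
\[
\Vert\partial_vf\Vert_{L^1}\le\Vert Q'\sigma_1-Q'\sigma_2\Vert
+\big(2\kappa\Vert D\Vert+\Vert D\Vert^2\big)\Vert\lambda\Vert.
\]
\end{lem}

\begin{proof}
For $w\in V$ we have $\Vert\partial_wg\Vert_{L^1}\le|w|$ and
$\Vert\partial_w^2g\Vert_{L^1}\le2|w|^2$. By the first bound, the functions
\begin{align*}
(Q'\sigma_j)*g&=\int g(\,\cdot-Qx-Dx)\,d\sigma_j(x),\\
f(\,\cdot-Dx_j)&=\int g(\,\cdot-Qx-Dx_j)\,d\sigma_j(x)
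\end{align*}
differ in $L^1$ by at most $\kappa\Vert D\Vert\Vert\lambda\Vert$. Comparing
$j=1$ with $j=2$,
\[
\Vert f(\,\cdot-v)-f\Vert_{L^1}\le\Vert Q'\sigma_1-Q'\sigma_2\Vert
+2\kappa\Vert D\Vert\Vert\lambda\Vert.
\]
By the second bound and Taylor's formula,
$\Vert f(\,\cdot-v)-f+\partial_vf\Vert_{L^1}\le|v|^2\Vert\lambda\Vert$. Finally
$|v|\le\Vert D\Vert$, because $\operatorname{diam}K\le1$.
\end{proof}

\section{Flatness of projected cylinders}\label{sec:flat}

Fix $1\le m<d$. For $n\ge1$ and $0<\kappa<1$ set
\[
I_n(\kappa):=\sum_{u\in\Lambda^n}p_u\int
G_{\alpha_{m+1}(A_u)/\kappa}(P_VA_u\mu)\,d\nu_m(V).
\]
The aim of this section is the following proposition.

\begin{prop}\label{prop:flat}
If $\Delta_{m+1}>0$, then
$\displaystyle\lim_{\kappa\downarrow0}\limsup_{n\to\infty}I_n(\kappa)=0$.
\end{prop}

\subsection{Preparations for the proof}

For $U\in\Gr_m(d)$ and Borel sets $E,F\subset K$, let $\mu_{E,F}^U$ be the
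measure with density $1_E\,\rho_F^U$ with respect to $\mu$. It is carried by
$E$.

\begin{lem}\label{lem:swap}
The mass of $\mu_{E,F}^U$ is $\theta_U(E\times F)$. If a linear map $Q$ vanishes
on $U^\perp$, then $Q\mu_{E,F}^U=Q\mu_{F,E}^U$.
\end{lem}

\begin{proof}
For bounded Borel $\psi$, both $\psi\circ Q$ and $\rho_F^U$ are functions of
$P_U$. Hence
\[
\int\psi\circ Q\,d\mu_{E,F}^U=\int(\psi\circ Q)\,\rho_E^U\rho_F^U\,d\mu.
\]
The right side is symmetric in $E$ and $F$, and for $\psi=1$ it equals
$\theta_U(E\times F)$.
\end{proof}

Given a finite Borel partition $\cE$ of $K$ and $U,U'\in\Gr_m(d)$, put
\begin{equation}\label{eq:Gamma}
\Gamma_\cE(U,U'):=\sum_{F\in\cE}\Vert\rho_F^U-\rho_F^{U'}\Vert_{L^1(\mu)}
=\sum_{E,F\in\cE}\Vert\mu_{E,F}^U-\mu_{E,F}^{U'}\Vert.
\end{equation}

\begin{lem}\label{lem:lusin}
Let $U_n$ and $U_n'$ be random subspaces, each with distribution $\nu_m$. If
$d_{\Gr}(U_n,U_n')\to0$ in probability, then $\E\,\Gamma_\cE(U_n,U_n')\to0$.
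\end{lem}

\begin{proof}
Let $F\in\cE$ and $\epsilon>0$. Choose a continuous function $\psi$ on
$\Gr_m(d)\times K$ within $\epsilon$ of $(U,x)\mapsto\rho_F^U(x)$ in
$L^1(\nu_m\times\mu)$. Then
\[
\E\Vert\rho_F^{U_n}-\rho_F^{U_n'}\Vert_{L^1(\mu)}\le2\epsilon
+\E\max_{x\in K}|\psi(U_n,x)-\psi(U_n',x)|.
\]
The last term tends to $0$, as $\psi$ is bounded and uniformly continuous.
\end{proof}

The next lemma will show that the translations we obtain avoid any given
hyperplane. By Lemma \ref{lem:trans} we may fix $0<c<1$ with $t_m(c)\le1/4$.

\begin{lem}\label{lem:spread}
Let $L\in\Gr_m(d)$, $z\in L^\perp$ and $\xi\in\R^d$. The set of $W\in\Gr_m(d)$
with
\[
\tau(W,L)\ge c\quad\text{and}\quad|\ip\xi{z-R_{W,L}z}|\ge c\,|P_L\xi|\,|z|
\]
has $\nu_m$-measure at least $1/2$.
\end{lem}

\begin{proof}
We may assume that $z$ and $P_L\xi$ are nonzero. Put $M:=L+\R z$ and
$N:=M\cap\xi^\perp$, so that $\dim N=m$. With $\nu_m$-probability at least
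$1/2$, both $\tau(W,L)$ and $\tau(W,N)$ are at least $c$. For such $W$, the
vector $w:=z-R_{W,L}z$ lies in $M\cap W^\perp$, and $|w|\ge|z|$ since $z\perp
L$. By \eqref{eq:angle},
\[
|\ip\xi w|=|P_M\xi|\dist(w,N)\ge|P_L\xi|\cdot c\,|z|.\qedhere
\]
\end{proof}

\subsection{An estimate for a single matrix}

The following estimate is the heart of the proof. It makes no use of the
self-affinity of $\mu$.

\begin{prop}\label{prop:key}
Let $0<\kappa\le\delta<1$, and let $\cE$ be a finite Borel partition of $K$ into
nonempty sets of diameter at most $\kappa$. Let $B\in\GL(d,\R)$ and
$V\in\Gr_m(d)$ satisfy $\tau(V,L_m(B))\ge\delta$. Write
$\alpha:=\alpha_{m+1}(B)$, $b:=b_{m+1}(B)$ and $U:=B^*V$. Then
\begin{multline*}
G_{\alpha/\kappa}(P_VB\mu)\le
C\,\theta_U\{(x,y):|\ip{x-y}b|\le3\delta\}\\
+\frac{C\kappa}{\delta^2}
+\frac C{\kappa\delta^2}\int\Gamma_\cE(U,B^*W)\,d\nu_m(W).
\end{multline*}
\end{prop}

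\begin{proof}
Put $L:=L_m(B)$ and $Q:=\kappa\alpha^{-1}P_VB$, and note that $\ker Q=U^\perp$.
Since $\mu=\sum_{E,F\in\cE}\mu_{E,F}^U$,
\begin{equation}\label{eq:sum}
G_{\alpha/\kappa}(P_VB\mu)=G_1(Q\mu)\le\sum_{E,F\in\cE}G_1(Q\mu_{E,F}^U).
\end{equation}
Choose a point $x_E$ in each $E\in\cE$. If $|\ip{x_F-x_E}b|<\delta$, then
$|\ip{x-y}b|\le3\delta$ on $E\times F$. Also
$G_1(Q\mu_{E,F}^U)\le\sqrt m\,\theta_U(E\times F)$. So the total contribution of
such pairs to \eqref{eq:sum} is bounded by the first term in the statement.

Now fix a pair with $|\ip{x_F-x_E}b|\ge\delta$. By \eqref{eq:svd}, the vector
$z:=P_{L^\perp}B(x_F-x_E)$ satisfies $|z|\ge\alpha\delta$. Let
$f:=(Q\mu_{E,F}^U)*g$. Choose a unit vector $e\in V$ maximizing
$\Vert\partial_ef\Vert_{L^1}$, and put
$\xi:=\int\operatorname{sgn}(\partial_ef)\,\nabla f\in V$. Then
\begin{equation}\label{eq:xi}
G_1(Q\mu_{E,F}^U)\le m\Vert\partial_ef\Vert_{L^1}\le m|\xi|,\qquad
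|\ip\xi v|\le\Vert\partial_vf\Vert_{L^1}\ \text{ for all }v\in V.
\end{equation}

Let $W$ belong to the set given by Lemma \ref{lem:spread} for these $L$, $z$ and
$\xi$. Write $R:=R_{W,L}$ and $U':=B^*W$, and define the nearby map
\[
Q':=\kappa\alpha^{-1}P_VRB.
\]
It vanishes on $B^{-1}(W^\perp)=(U')^\perp$. By Lemma \ref{lem:swap} we have both
$Q\mu_{E,F}^U=Q\mu_{F,E}^U$ and $Q'\mu_{E,F}^{U'}=Q'\mu_{F,E}^{U'}$. The second
equality gives
\begin{equation}\label{eq:tv}
\Vert Q'\mu_{E,F}^U-Q'\mu_{F,E}^U\Vert\le
\Vert\mu_{E,F}^U-\mu_{E,F}^{U'}\Vert+\Vert\mu_{F,E}^U-\mu_{F,E}^{U'}\Vert
=:\gamma_{E,F}(W).
\end{equation}
Since $R-I$ vanishes on $L$,
\[
D:=Q'-Q=\kappa\alpha^{-1}P_V(R-I)P_{L^\perp}B.
\]
From \eqref{eq:svd} and $\Vert R\Vert\le1/c$ we get $\Vert D\Vert\le2\kappa/c$.
Moreover $v:=D(x_F-x_E)$ equals $\kappa\alpha^{-1}P_V(Rz-z)$. As $\xi\in V$ and
$\tau(V,L)\ge\delta$, the choice of $W$ yields
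\[
|\ip\xi v|=\kappa\alpha^{-1}|\ip\xi{z-Rz}|\ge
c\,\kappa\alpha^{-1}|P_L\xi|\,|z|\ge c\,\kappa\delta^2|\xi|.
\]
We apply Lemma \ref{lem:shift} with $\sigma_1=\mu_{E,F}^U$ and
$\sigma_2=\mu_{F,E}^U$. Together with \eqref{eq:xi} and \eqref{eq:tv} it gives
\[
\frac{c\,\kappa\delta^2}m\,G_1(Q\mu_{E,F}^U)\le\Vert\partial_vf\Vert_{L^1}
\le\gamma_{E,F}(W)+C\kappa^2\,\theta_U(E\times F).
\]
This holds for a set of $W$ of measure at least $1/2$, while
$\gamma_{E,F}(W)\ge0$ is defined for all $W$. Therefore
\[
G_1(Q\mu_{E,F}^U)\le\frac{C\kappa}{\delta^2}\,\theta_U(E\times F)
+\frac C{\kappa\delta^2}\int\gamma_{E,F}(W)\,d\nu_m(W).
\]
It remains to sum over the pairs, using $\sum_{E,F}\theta_U(E\times F)=1$ and
the identity $\sum_{E,F}\gamma_{E,F}(W)=2\,\Gamma_\cE(U,B^*W)$, which follows
from \eqref{eq:Gamma}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:flat}}

\begin{proof}
Fix $0<\kappa\le\delta<1$ and a partition $\cE$ as in Proposition
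\ref{prop:key}. Let $\omega$, $(V_k)_{k=0}^d$ and $W$ be independent, with
distributions $\beta$, $\nu$ and $\nu_m$. Put
\[
B_n:=A_{\omega|_n},\qquad U_n:=B_n^*V_m,\qquad U_n^+:=B_n^*V_{m+1},\qquad
U_n':=B_n^*W.
\]
By \eqref{eq:stat}, the pair $(U_n,U_n^+)$ is distributed as $(V_m,V_{m+1})$,
and $U_n'$ has distribution $\nu_m$. By Lemma \ref{lem:contract},
\[
\epsilon_n:=d_{\Gr}(U_n,L_m^*(B_n))+d_{\Gr}(U_n',L_m^*(B_n))
+d_{\Gr}(U_n^+,L_{m+1}^*(B_n))
\]
tends to $0$ in probability.

The event $\tau(V_m,L_m(B_n))<\delta$ has probability at most $t_m(\delta)$. On
it we bound the integrand of $I_n(\kappa)$ by $\sqrt m$, and elsewhere we use
Proposition \ref{prop:key}. This gives
\begin{multline}\label{eq:In}
I_n(\kappa)\le C\,t_m(\delta)
+C\,\E\,\theta_{U_n}\{(x,y):|\ip{x-y}{b_{m+1}(B_n)}|\le3\delta\}\\
+\frac{C\kappa}{\delta^2}+\frac C{\kappa\delta^2}\,\E\,\Gamma_\cE(U_n,U_n').
\end{multline}
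Since $d_{\Gr}(U_n,U_n')\le\epsilon_n$, the last term tends to $0$ by Lemma
\ref{lem:lusin}.

For $\theta_{U_n}$-a.e.\ $(x,y)$ we have $P_{U_n}(x-y)=0$ and $|x-y|\le1$. The
space $L_{m+1}^*(B_n)$ is spanned by $L_m^*(B_n)$ and $b_{m+1}(B_n)$, so for
these pairs
\[
|P_{U_n^+}(x-y)|\le|\ip{x-y}{b_{m+1}(B_n)}|+\epsilon_n.
\]
Hence the first expectation in \eqref{eq:In} is at most
$\mathbb P(\epsilon_n>\delta)+q(\delta)$, where
\[
q(\delta):=\int\theta_{V_m}\{(x,y):|P_{V_{m+1}}(x-y)|\le4\delta\}\,d\nu.
\]
We conclude that
\[
\limsup_{n\to\infty}I_n(\kappa)\le
C\big(t_m(\delta)+q(\delta)+\kappa/\delta^2\big).
\]
By Theorem \ref{thm:LY}, the measure $P_{V_{m+1}}\mu_x^{V_m}$ almost surely has
exact dimension $\Delta_{m+1}>0$, and thus has no atoms. It follows that
$q(\delta)\to0$ as $\delta\downarrow0$. Letting $\kappa\downarrow0$ and then
$\delta\downarrow0$ proves the proposition.
\end{proof}

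\section{Proofs of the main results}\label{sec:main}

\subsection{Proof of Theorem \ref{thm:order}}

We recall the statement.

\begin{thm*}
If $1\le m<d$ and $\Delta_{m+1}>0$, then $\Delta_1=\dots=\Delta_m=1$.
\end{thm*}

\begin{proof}
Put $r_-:=\min_i\alpha_d(A_i)$ and $r_+:=\max_i\alpha_1(A_i)<1$. Appending a
letter to a word $u$ multiplies $\alpha_{m+1}(A_u)$ by a factor in $[r_-,r_+]$.
Fix $0<\kappa<1$ and write $s_u:=\alpha_{m+1}(A_u)/\kappa$, so that $s_u>1$ for
the empty word. For $t\ge0$, let $\Psi(t)$ be the set of words $u$ such that
$s_u\le e^{-t}$ but no proper prefix of $u$ has this property. This set is
finite, and every sequence in $\Lambda^\N$ has exactly one prefix in it.
Therefore $\mu=\sum_{u\in\Psi(t)}p_u\cdot\varphi_u\mu$. Moreover,
\begin{equation}\label{eq:stop}
r_-e^{-t}<s_u\le e^{-t}\quad\text{for }u\in\Psi(t).
\end{equation}
The measure $P_V\varphi_u\mu$ is a translate of $P_VA_u\mu$. So subadditivity,
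\eqref{eq:mono} and \eqref{eq:stop} give
\[
G_{e^{-t}}(P_V\mu)\le r_-^{-1}\sum_{u\in\Psi(t)}p_u\,G_{s_u}(P_VA_u\mu)
\quad\text{for }V\in\Gr_m(d).
\]
By \eqref{eq:stop}, a given word belongs to $\Psi(t)$ only for $t$ in an
interval of length $\log(1/r_-)$. For $t\le T$, the words in $\Psi(t)$ have
length at most $N(T):=1+(T+\log(1/\kappa))/\log(1/r_+)$. Integrating in $t$ and
$V$, we obtain
\[
\int\!\!\int_0^TG_{e^{-t}}(P_V\mu)\,dt\,d\nu_m(V)\le
C\sum_{1\le n\le N(T)}I_n(\kappa).
\]
For $\nu_m$-a.e.\ $V$, the measure $P_V\mu$ has exact dimension
$\Delta_1+\dots+\Delta_m$. We divide by $T$ and apply Lemma \ref{lem:dim} and
Fatou's lemma, to get
\[
(m-\Delta_1-\dots-\Delta_m)^2\le C\limsup_{n\to\infty}I_n(\kappa),
\]
with $C$ independent of $\kappa$. By Proposition \ref{prop:flat}, the left side
is $0$. As each $\Delta_k$ is at most $1$, the theorem follows.
\end{proof}

\subsection{Proof of Theorems \ref{thm:all} and \ref{thm:three}}\label{sec:final}

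\begin{proof}[Proof of Theorem \ref{thm:all}]
By Theorem \ref{thm:order}, every term of $\Delta_1,\dots,\Delta_d$ that
precedes a nonzero term is equal to $1$. These numbers lie in $[0,1]$ and sum to
$\dim\mu$. Hence
\[
\sum_{k=1}^m\Delta_k=\min\{m,\dim\mu\}\qquad\text{and}\qquad
\ell(\dim\mu)=\sum_{k=1}^d\Delta_k|\chi_k|=H(p)-\mathrm H_d.
\]
The first identity and Theorem \ref{thm:LY} give part (1). By the second, part
(2) will follow if $\mathrm H_d=0$.

Let $O$ be the open set in the SOSC. Then $\Pi^{-1}(O)$ is open and nonempty, so
it has positive $\beta$-measure. By ergodicity of the shift, for $\beta$-a.e.\
$\omega$ there is $n\ge1$ with $\Pi(\omega_n\omega_{n+1}\dots)\in O$. Thus
$\Pi\omega\in\varphi_{\omega|_n}(O)\subset\varphi_{\omega_0}(O)$. The sets
$\varphi_i(O)$ are disjoint, so $\Pi\omega$ almost surely determines $\omega_0$.
This means that $\mathrm H_d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
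By Theorem \ref{thm:all} it suffices to check \eqref{eq:hyp} for $k=2$. The
cross product identifies $\wedge^2\R^3$ with $\R^3$, and $\wedge^2A$ with
$\det(A)(A^{-1})^*$. Strong irreducibility and proximality are both preserved by
transposition and by scalar factors, so we need only consider the semigroup
$\bS^{-1}$ of inverses.

A finite family of subspaces which is invariant under an invertible map is
permuted by it. So $\bS^{-1}$ is strongly irreducible. Next, the Zariski closure
of a subsemigroup of $\GL(3,\R)$ is a group, and a strongly irreducible
subsemigroup is proximal if and only if its Zariski closure is \cite[Lemmata
6.15 and 6.23]{BQ}. By the first fact $\bS$ and $\bS^{-1}$ have the same Zariski
closure, and by the second $\bS^{-1}$ is proximal.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR}
B.~B\'ar\'any, M.~Hochman and A.~Rapaport.
Hausdorff dimension of planar self-affine sets and measures.
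\emph{Invent. Math.}, 216(3):601--659, 2019.

\bibitem{BK}
B.~B\'ar\'any and A.~K\"aenm\"aki.
Ledrappier--Young formula and exact dimensionality of self-affine measures.
\emph{Adv. Math.}, 318:88--129, 2017.

\bibitem{BQ}
Y.~Benoist and J.-F. Quint.
\emph{Random walks on reductive groups}. Springer, 2016.

\bibitem{BL}
P.~Bougerol and J.~Lacroix.
\emph{Products of random matrices with applications to Schr\"odinger operators}.
Birkh\"auser, Boston, 1985.

\bibitem{EK}
M.~Einsiedler and A.~Katok.
Invariant measures on $G/\Gamma$ for split simple Lie groups.
\emph{Comm. Pure Appl. Math.}, 56(8):1184--1221, 2003.

\bibitem{Fa}
K.~J. Falconer.
The Hausdorff dimension of self-affine fractals.
\emph{Math. Proc. Cambridge Philos. Soc.}, 103(2):339--350, 1988.

\bibitem{FLR}
A.-H. Fan, K.-S. Lau and H.~Rao.
Relationships between different dimensions of a measure.
\emph{Monatsh. Math.}, 135(3):191--201, 2002.

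\bibitem{Fe}
D.-J. Feng.
Dimension of invariant measures for affine iterated function systems.
\emph{Duke Math. J.}, 172(4):701--774, 2023. arXiv:1901.01691.

\bibitem{Ho1}
M.~Hochman.
On self-similar sets with overlaps and inverse theorems for entropy.
\emph{Ann. of Math. (2)}, 180(2):773--822, 2014.

\bibitem{Ho2}
M.~Hochman.
On self-similar sets with overlaps and inverse theorems for entropy in $\R^d$.
arXiv:1503.09043, 2015.

\bibitem{Hut}
J.~E. Hutchinson.
Fractals and self-similarity.
\emph{Indiana Univ. Math. J.}, 30(5):713--747, 1981.

\bibitem{JS}
X.~Jin and T.~Sahlsten.
Absolute continuity of projections and dimension conservation for self-similar
sets and measures. arXiv:2609.29301, 2026.

\bibitem{JPS}
T.~Jordan, M.~Pollicott and K.~Simon.
Hausdorff dimension for randomly perturbed self affine attractors.
\emph{Comm. Math. Phys.}, 270(2):519--544, 2007.

\bibitem{Ki}
S.~Kittle.
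Absolutely continuous self-similar measures with exponential separation.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er. (4)}, 57, 2024.

\bibitem{LPZ}
J.~Li, W.~Pan and Z.~Zhang.
Dimension of affine iterated function systems on $\R^d$.
arXiv:2610.15485, 2026.

\bibitem{Ra}
A.~Rapaport.
On self-affine measures associated to strongly irreducible and proximal systems.
\emph{Adv. Math.}, 449:109734, 2024.

\bibitem{St}
A.~J. Stam.
Some inequalities satisfied by the quantities of information of Fisher and
Shannon. \emph{Information and Control}, 2:101--112, 1959.

\bibitem{Wu}
M.~Wu.
Projection theorems with countably many exceptions and applications to the exact
overlaps conjecture. arXiv:2503.21923, 2025.

\end{thebibliography}

\end{document}
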